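\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Euc}{\nabla^{\mathrm{Euc}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[]{Symmetric Poisson orbits,\\ analytic rigidity\\ and Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

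\begin{abstract}
We prove that a symmetric Poisson structure, involutive or not, divides the manifold into orbits that are regular (pseudo-)sub-Riemannian manifolds, and that these orbits are rigid. If the connection is real analytic, then every orbit of a smooth structure is real analytic and is determined by a finite jet at one point. Bracket-generating germs form a finite-dimensional analytic set, and on a space form they are algebraic. Analyticity, finite determination and algebraicity also hold for geodesically invariant distributions. We deduce that every Riemannian foliation of a closed real-analytic manifold of non-negative sectional curvature is real analytic and is determined by a finite jet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Killing tensors and totally geodesic foliations are two classical structures preserved by a geodesic flow, and they behave in opposite ways. A Killing $2$-tensor is fixed by its $2$-jet at a point, is analytic when the connection is, and is polynomial on flat space \cite{Tho}. A totally geodesic foliation can depend on arbitrary smooth functions, even on the round $3$-sphere \cite{GW}.

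Mou\v{c}ka and Rubio \cite{MR} brought both into one framework. Their \emph{symmetric Poisson structures} are the pairs $(\vartheta,\nabla)$, with $\vartheta$ a symmetric bivector field and $\nabla$ a torsion-free connection, for which the symmetric Schouten bracket $[\vartheta,\vartheta]_s$ vanishes. The non-degenerate ones are the inverses of Killing tensors. The involutive ones have totally geodesic leaves, each carrying a Killing tensor. For a general structure, they prove that $\im\vartheta$ is locally geodesically invariant and that its geodesics have constant speed, and they propose to look for a relation with sub-Riemannian geometry.

The non-involutive class is large: it contains horizontal distributions of Riemannian foliations and Carnot groups of every step. Our purpose is to find what replaces the leaves in this class, and how much freedom the equation $[\vartheta,\vartheta]_s=0$ leaves. The leaves are replaced by the orbits of the vector fields $\vartheta(\alpha)$, which we call the \emph{orbits} of $\vartheta$.

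\begin{customthm}{\ref{thm:orbits}}
A symmetric Poisson structure has constant rank and signature on each orbit. Any two points of an orbit are joined by a broken geodesic tangent to $\im\vartheta$.
\end{customthm}

For a fixed connection, the equation is non-linear and is not of finite type: every smooth function $f$ gives a solution $f(y)\,\partial_x\otimes\partial_x$ on the Euclidean plane. Our main result says that all freedom of this kind is transverse to the orbits.

\begin{customthm}{\ref{thm:main}}
Let $(\vartheta,\nabla)$ be a smooth symmetric Poisson structure on $M$, with $M$ and $\nabla$ analytic. Let $N$ be an orbit of dimension $d$ on which $\vartheta$ has rank $k\geq1$. Then $N$ and $\vartheta|_N$ are analytic, and $\im\vartheta$ is bracket generating on $N$. Moreover, $N$ and $\vartheta|_N$ are determined by $\nabla$ and the $2(d-k+1)$-jet of the graph of $\vartheta|_N$ at any one point.
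\end{customthm}

When $d=k=\dim M$, this is the classical rigidity of Killing tensors. When $d>k$, the directions in which the equation gives control are themselves unknown, and there is no linear system to prolong. Nevertheless, bracket-generating germs form a finite-dimensional analytic set (Theorem \ref{thm:moduli}), and on a space form all orbits are algebraic (Theorem \ref{thm:algebraic}).

The proof does not use the non-degeneracy of the metric on $\im\vartheta$, so it also applies to the geodesically invariant distributions studied in \cite{Lew}. Combined with Wilking's duality theory \cite{Wil}, it gives our last main result, a special case of Theorem \ref{thm:riem}.

\begin{customthm}{\ref{thm:riem}}
Every smooth Riemannian foliation of a closed analytic Riemannian manifold of non-negative sectional curvature is analytic and is determined by a finite jet at one point.
\end{customthm}

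The Sharafutdinov retraction of an open analytic manifold of non-negative curvature is analytic as well (Corollary \ref{cor:soul}).

The closest results we know are the following. Lytchak and Radeschi \cite{LR} proved that singular Riemannian foliations of round spheres are algebraic, and Lin, Mendes and Radeschi \cite{LMR} obtained algebraicity on compact normal homogeneous spaces. Those proofs are global and use the Laplacian of the homogeneous metric. Lytchak and Wilking \cite{LW} proved that Riemannian submersions between closed manifolds of non-negative curvature are automatically smooth. Locally, Gromoll and Grove \cite{GG} showed that a one-dimensional Riemannian foliation of a space form either has integrable horizontal distribution or comes from a Killing field. To our knowledge, analyticity and finite determination for a general analytic metric are new.

The method is to carry jets along broken geodesics, losing two derivatives at each corner. We borrow this strategy from CR geometry, where jets of maps are carried along chains of Segre varieties \cite{BER96,BER97,Zai}; see also the continuation along rational curves in \cite{HM}. There the chains are given in advance and are analytic. Here they depend on the unknown smooth structure, and their analyticity is part of what has to be proved.

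We do not treat singular Riemannian foliations, and we do not claim that the order $2(d-k+1)$ is optimal when $d>k$.

\medskip
\textbf{Notation and conventions:} Everything is smooth unless stated otherwise, and analytic means real analytic. The manifold $M$ has dimension $n$ and carries a torsion-free connection $\nabla$. We view $\vartheta$ also as a map $T^*M\to TM$. By \cite[Sec.~3.1]{MR}, the pair $(\vartheta,\nabla)$ is symmetric Poisson if and only if
\begin{equation}\label{eq:sP}
(\nabla_{\vartheta(\alpha)}\vartheta)(\beta,\eta)+(\nabla_{\vartheta(\beta)}\vartheta)(\eta,\alpha)+(\nabla_{\vartheta(\eta)}\vartheta)(\alpha,\beta)=0
\end{equation}
for all $1$-forms $\alpha,\beta,\eta$.

Submanifolds are injectively immersed, and their germs are taken in their own topology. The $m$-jets of submanifolds of a given dimension in an analytic manifold form an analytic manifold. Its coordinates are the Taylor coefficients obtained by writing submanifolds as graphs, and analytic local diffeomorphisms act analytically on it. We denote by $\varphi_t$ the geodesic flow, extended to $TM\times\R$ by the identity on $\R$.

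\section{The orbits of a symmetric Poisson structure}

\subsection{The orbit partition}
We use the following classical result.

\begin{theorem}[\cite{Nag,Ste,Sus}]\label{thm:SS}
Let $\mathcal X$ be a family of vector fields whose domains cover a manifold, and let $G$ be the pseudogroup generated by their flows. Every orbit of $G$ is a connected submanifold, whose tangent spaces are spanned by the fields $g_*X$ with $g\in G$ and $X\in\mathcal X$. If the manifold and the fields are analytic, these tangent spaces are spanned by the iterated Lie brackets of elements of $\mathcal X$.
\end{theorem}

The \textbf{orbits} of $\vartheta$ are those of the family $\vartheta(\Omega^1(M))$.

\begin{lemma}\label{lem:rank}
The rank and signature of a symmetric Poisson structure are constant on each orbit.
\end{lemma}

\begin{proof}
Let $\gamma$ be an integral curve of $\vartheta(\alpha)$. Define an endomorphism $S$ of $T^*M$ by $(S\eta)(v):=(\nabla_v\vartheta)(\alpha,\eta)$. Then \eqref{eq:sP} reads
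\[
(\nabla_{\dot\gamma}\vartheta)(\beta,\eta)=-\vartheta(\beta,S\eta)-\vartheta(S\beta,\eta).
\]
Hence $\vartheta(\beta,\eta)$ is constant whenever $\beta$ and $\eta$ solve the linear equation $\nabla_{\dot\gamma}\beta=S\beta$ along $\gamma$. The solution operator of this equation thus identifies the bilinear forms $\vartheta_{\gamma(t)}$.
\end{proof}

\subsection{Geodesic triples}
The next notion records what we need to know about an orbit.

\begin{definition}
A \textbf{geodesic triple} $(N,D,h)$ consists of a connected submanifold $N\subseteq M$ of dimension $d$, a subbundle $D\subseteq TN$ of rank $k\geq1$ and a quadratic form $h$ on $D$, possibly degenerate, such that the generator of $\varphi_t$ is tangent to
\[
\cK:=\{(v,h(v))\mid v\in D\}\subseteq TM\times\R.
\]
The triple is \textbf{transitive} if $N$ is a single orbit of $\Gamma(D)$. Its \textbf{graph} is the submanifold
\[
\cG:=\{(y,D_y,h_y)\mid y\in N\}
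\]
of the bundle over $M$ whose points are tangent $k$-planes with a quadratic form.
\end{definition}

A $k$-plane with a non-degenerate quadratic form is the same as a symmetric bivector of rank $k$, and the identification is given by rational formulas. In that case we regard $\cG$ as a submanifold of $\Sym^2TM$.

\begin{proposition}\label{prop:triple}
Let $N$ be an orbit of a symmetric Poisson structure on which $\vartheta\neq0$. Then $D:=\im\vartheta|_N$ and $h(\vartheta(a)):=\vartheta(a,a)$ define a transitive geodesic triple, whose graph is that of $\vartheta|_N$. Likewise, a geodesically invariant subbundle of $TM$ of positive rank gives a transitive geodesic triple with $h=0$ on each of its orbits.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rank}, $D$ is a subbundle and $h$ is smooth. Following \cite[Sec.~6.4]{MR}, consider the vector field on $T^*M$ whose integral curves $a$, over curves $\gamma$ in $M$, satisfy
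\[
\dot\gamma=\vartheta(a),\qquad \nabla_{\dot\gamma}a=\tfrac12(\nabla\vartheta)(a,a).
\]
It is tangent to $T^*M|_N$. By \eqref{eq:sP}, for every covector $\eta$,
\begin{align*}
\eta(\nabla_{\dot\gamma}\dot\gamma)&=(\nabla_{\vartheta(a)}\vartheta)(a,\eta)+\tfrac12(\nabla_{\vartheta(\eta)}\vartheta)(a,a)=0,\\
\tfrac{d}{dt}\vartheta(a,a)&=2(\nabla_{\vartheta(a)}\vartheta)(a,a)=0.
\end{align*}
So the surjection $T^*M|_N\to\cK$, $a\mapsto(\vartheta(a),\vartheta(a,a))$, relates this vector field to the generator of $\varphi_t$. The latter is therefore tangent to $\cK$. Transitivity holds by the definition of $N$.

For the second claim, note that a geodesic tangent to the subbundle is locally an integral curve of one of its sections, so it stays in one orbit.
\end{proof}

\subsection{Broken geodesics}
Fix a geodesic triple. We call $v\in D$ a \textbf{segment} if the flow induced on $\cK$ is defined at $(v,h(v))$ up to time $1$. It starts at the base point of $v$ and ends at that of $\varphi_1(v)$. Segments form an open neighbourhood of the zero section of $D$, and a segment traversed backwards is again a segment.

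A \textbf{chain} from $x\in N$ is a sequence of segments $(v_1,\dots,v_j)$ such that $v_1$ starts at $x$ and $v_{i+1}$ starts where $v_i$ ends. These chains form a manifold $C_j(x)$ of dimension $jk$, with a smooth endpoint map $e:C_j(x)\to N$. Indeed, $C_{j+1}(x)$ is open in the pullback of $D$ to $C_j(x)$. A chain is \textbf{regular} if $e$ is a submersion at it.

\begin{lemma}\label{lem:chains}
Let $(N,D,h)$ be a geodesic triple and $x\in N$.
\begin{enumerate}
\item If the triple is transitive, every $y\in N$ is the endpoint of a regular chain from $x$.
\item If $D$ is bracket generating on $N$ near $x$, there are regular chains in $C_{d-k+1}(x)$ arbitrarily close to the zero chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We apply Theorem \ref{thm:SS} to the compactly supported sections of $D$. Write $y=g(x)$, and choose a basis of $T_yN$ consisting of values of fields $(g_i)_*Y_i$. Composing $g$ with the flows of the $Y_i$ conjugated by the $g_i$, we obtain sections $X_1,\dots,X_l$, with flows $\psi^1,\dots,\psi^l$, such that
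\[
\Psi(t):=\psi^l_{t_l}\circ\dots\circ\psi^1_{t_1}(x)
\]
is a submersion at some $t^0$ with $\Psi(t^0)=y$.

For small $s$, let $E^i_s(z)$ be the end of the segment $sX_i(z)$. This is smooth in $(s,z)$, with $E^i_0=\mathrm{id}$ and $\partial_sE^i_s|_{s=0}=X_i$. By the convergence of Euler's method and of its variational equation, the iterates $(E^i_{t/p})^p(z)$ converge to $\psi^i_t(z)$ as $p\to\infty$, in the $C^1$ sense on compact sets of $(t,z)$.

Replacing each flow by these iterates, we get maps $\Psi_p\to\Psi$ in $C^1$ near $t^0$, and each $\Psi_p$ factors smoothly through $e:C_{lp}(x)\to N$. For large $p$, the map $\Psi_p$ takes the value $y$ at a point where it is a submersion. The corresponding chain is regular.

(2) Fix a small neighbourhood $O$ of $x$ in $N$ and a small neighbourhood of the zero section in $D|_O$. Consider only chains with vertices in $O$ and segments in the latter neighbourhood. Let $r_j$ be the maximal rank of $e$ on such chains with $j$ segments. Then $r_1=k$ and $r_{j+1}\geq r_j$.

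Suppose that $r_j<d$. Near a chain of maximal rank, the image of $e$ is a submanifold $P$ of dimension $r_j$. As $D$ is bracket generating, it is not everywhere tangent to $P$. So $D_{e(c)}\not\subseteq T_{e(c)}P$ for some nearby chain $c$. At the chain $(c,0)$, the differential of $e$ has image $T_{e(c)}P+D_{e(c)}$, hence $r_{j+1}>r_j$. It follows that $r_{d-k+1}=d$.
\end{proof}

Lemmas \ref{lem:rank} and \ref{lem:chains}, with Proposition \ref{prop:triple}, give the following.

\begin{theorem}\label{thm:orbits}
A symmetric Poisson structure has constant rank and signature on each orbit. Any two points of an orbit are joined by a broken geodesic tangent to $\im\vartheta$.
\end{theorem}

\section{Transport of jets along geodesics}

Two facts drive the argument. The germ of $\cK$ is carried along a segment by the geodesic flow, which is known. Each fibre of $\cK$ is the graph of a quadratic form on a linear space, so it can be recovered from its $2$-jet at any one of its points.

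\subsection{Adapted charts}
In a chart of $M$, split positions as $(x',x'')\in\R^d\times\R^{n-d}$ and velocities as $(v',v'')\in\R^k\times\R^{n-k}$. The chart is \textbf{adapted} at $y\in N$ if $T_yN$ projects isomorphically onto $\R^d$ and $D_y$ onto $\R^k$. Any chart around $y$ becomes adapted after a linear change. When $M$ is analytic, we only use analytic charts.

In an adapted chart, the triple is given near $y$ by
\[
x''=f(x'),\qquad v''=A(x')v',\qquad h=B(x')(v',v').
\]
The jet $j^m_y\cG$ of $\cG$ at the point over $y$ consists of $x'$ and the Taylor coefficients of $(f,A,B)$ at $x'$ up to order $m$. The manifold $\cK$ is the graph of the map
\begin{equation}\label{eq:K}
K(x',v')=(K_1,K_2,K_3):=\big(f(x'),\;A(x')v',\;B(x')(v',v')\big).
\end{equation}
At every value of $v'$ we have
\begin{equation}\label{eq:recover}
f=K_1,\qquad A=\partial_{v'}K_2,\qquad B=\tfrac12\partial^2_{v'}K_3.
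\end{equation}

\subsection{The transport map}

\begin{proposition}\label{prop:T}
Fix $d$, $k$, $m\geq2$ and two charts of $M$. There is a smooth map $T$, defined on an open set of pairs consisting of an $m$-jet and a vector in $\R^k$, with the following property. For every geodesic triple and every segment $v$ from $y$ to $z$ such that the charts are adapted at $y$ and $z$ respectively,
\[
j^{m-2}_z\cG=T(j^m_y\cG,\,v').
\]
If $M$ and $\nabla$ are analytic, so is $T$. If $\nabla=\Euc$ on an open subset of $\R^n$ and the charts are linear, $T$ is rational, of degree bounded in terms of $n$ and $m$. For triples with $h=0$, the same holds with $m\geq1$ and with $m-1$ in place of $m-2$.
\end{proposition}

\begin{proof}
We define $T$ on arbitrary jets as a composition of three maps.

The first sends the $m$-jet of $(f,A,B)$ at $x'$, together with $v'$, to the $m$-jet at $(x',v')$ of the map $K$ in \eqref{eq:K}. It is polynomial.

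The second is the action of $\varphi_1$ on $m$-jets of submanifolds of $TM\times\R$. We restrict it to the open set where it is defined and where the resulting jet is a graph over the variables $(x',v')$ of the second chart. It is analytic if $\nabla$ is. In the Euclidean case $\varphi_1(x,v)=(x+v,v)$, and implicit differentiation shows that it is rational of bounded degree.

The third sends the $m$-jet of a map $K$ at $(x',v')$ to the $(m-2)$-jets at $x'$ of the three right-hand sides of \eqref{eq:recover}, with $v'$ kept fixed. It only selects and rescales Taylor coefficients. If $h=0$, we omit $B$ and lose one derivative instead of two.

For a segment $v$ of a geodesic triple, $\varphi_1$ maps the germ of $\cK$ over $v$ onto the germ of $\cK$ over $\varphi_1(v)$. The formula now follows from \eqref{eq:K} and \eqref{eq:recover}.
\end{proof}

Choose adapted charts at the vertices of a chain in $C_j(x)$. Then
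\[
\tau:=(v_1',\dots,v_j')\in\R^{jk}
\]
are coordinates on $C_j(x)$ near that chain. Applying Proposition \ref{prop:T} $j$ times, we get the key formula.

\begin{corollary}\label{cor:Phi}
The point of $\cG$ over the endpoint of the chain with coordinates $\tau$ is
\begin{equation}\label{eq:Phi}
\Phi(j^{2j}_x\cG,\,\tau).
\end{equation}
The map $\Phi$ depends only on $\nabla$, the charts and the numbers $d,k,j$. It is analytic, or rational of degree bounded in terms of $n$ and $j$, in the cases stated in Proposition \ref{prop:T}. If $h=0$, the jet of order $j$ suffices.
\end{corollary}

For chains near the zero chain, one chart adapted at $x$ serves for all vertices. We also need a version for germs.

\begin{lemma}\label{lem:germs}
Let $v$ be a segment of two geodesic triples. If their graphs have the same germ over the start of $v$, they have the same germ over its end.
\end{lemma}

\begin{proof}
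The two manifolds $\cK$ have the same germ over $v$, hence also over $\varphi_1(v)$. By \eqref{eq:recover}, this germ determines that of $(f,A,B)$.
\end{proof}

\section{Rigidity of the orbits}

\subsection{Analyticity and finite determination}

\begin{proposition}\label{prop:analytic}
Let $M$ and $\nabla$ be analytic, and let $(N,D,h)$ be a transitive geodesic triple. Then $N$, $D$ and $h$ are analytic, and $D$ is bracket generating at every point of $N$.
\end{proposition}

\begin{proof}
Fix $x\in N$ and let $y\in N$. By Lemma \ref{lem:chains}(1), there is a regular chain from $x$ to $y$. Restrict $\tau$ to a $d$-dimensional affine subspace through this chain on which $e$ is a local diffeomorphism to $N$.

The jet in \eqref{eq:Phi} does not depend on $\tau$, so \eqref{eq:Phi} is an analytic function of $\tau$. Its projection to $M$ is an immersion that parametrizes a neighbourhood of $y$ in $N$, and its other components are $D$ and $h$. Hence all three are analytic near $y$.

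Smooth sections of $D$ are locally combinations of analytic ones, so both families have the single orbit $N$. By Theorem \ref{thm:SS}, $D$ is bracket generating.
\end{proof}

The next result holds for smooth connections too.

\begin{proposition}\label{prop:finite}
Let $(N,D,h)$ be a geodesic triple with $D$ bracket generating near $x\in N$. If the graph of a second triple, of the same dimension and rank, has the same $2(d-k+1)$-jet as $\cG$ over $x$, then the two graphs have the same germ over $x$. If both quadratic forms vanish, the order $d-k+1$ suffices.
\end{proposition}

\begin{proof}
Let $j=d-k+1$. A chart adapted at $x$ for one triple is adapted for the other. For $\tau$ near $0$, Proposition \ref{prop:T} and Corollary \ref{cor:Phi} show that the chains with coordinates $\tau$ in the two triples coincide, and that the two graphs have the same point over their endpoint.

By Lemma \ref{lem:chains}(2), one of these chains is regular. Near it, \eqref{eq:Phi} is a map of rank $d$ into both graphs, which have dimension $d$. So the graphs have the same germ over its endpoint. We conclude by applying Lemma \ref{lem:germs} along the reversed chain.
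\end{proof}

\begin{theorem}\label{thm:main}
Let $(\vartheta,\nabla)$ be a smooth symmetric Poisson structure on $M$, with $M$ and $\nabla$ analytic. Let $N$ be an orbit of dimension $d$ on which $\vartheta$ has rank $k\geq1$.
\begin{enumerate}
\item The orbit $N$ and the restriction $\vartheta|_N$ are analytic, and $\im\vartheta$ is bracket generating on $N$.
\item Let $(\tilde\vartheta,\nabla)$ be another symmetric Poisson structure, with an orbit $\tilde N$ of dimension $d$. If the graphs of $\vartheta|_N$ and $\tilde\vartheta|_{\tilde N}$ have the same $2(d-k+1)$-jet at one point, then $\tilde N=N$ and $\tilde\vartheta|_N=\vartheta|_N$.
\end{enumerate}
The same statements hold for geodesically invariant subbundles of $TM$, with the order $d-k+1$.
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{prop:triple} and \ref{prop:analytic}.

For (2), let $Z$ be the set of points of $N\cap\tilde N$ over which the two graphs have the same germ. It is open in $N$, and it is non-empty by Proposition \ref{prop:finite}. Let $\gamma:[0,1]\to N$ be the geodesic of a segment of $\vartheta$, and suppose that $\gamma([0,t_0))\subseteq Z$ for some $t_0\in(0,1]$.

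By continuity, $\tilde\vartheta=\vartheta$ at $\gamma(t_0)$, so $\dot\gamma(t_0)\in\im\tilde\vartheta$. By Proposition \ref{prop:triple}, for $t<t_0$ close to $t_0$, the arc $\gamma|_{[t,t_0]}$ is a segment of the orbit of $\tilde\vartheta$ through $\gamma(t_0)$. This orbit contains $\gamma(t)$, so it is $\tilde N$. Lemma \ref{lem:germs} gives $\gamma(t_0)\in Z$.

Thus a segment that starts in $Z$ stays in $Z$, and $Z=N$ by Lemma \ref{lem:chains}(1). By symmetry, $Z=\tilde N$. The proof for subbundles is the same, with $h=0$.
\end{proof}

\subsection{The space of bracket-generating germs}
We call a germ of a symmetric Poisson structure at $x$ \textbf{bracket generating} if the iterated brackets of the fields $\vartheta(\alpha)$ span $T_xM$. The orbit of $x$ is then open. So the germ has constant rank, and it is analytic if $\nabla$ is.

\begin{theorem}\label{thm:moduli}
Let $M$ and $\nabla$ be analytic, $x\in M$, $k\geq1$ and $m=4(n-k+1)$. Taking the $m$-jet identifies the bracket-generating germs at $x$ of rank $k$ with a locally closed analytic subset of the manifold of $m$-jets at $x$ of symmetric bivector fields of rank $k$. The germ depends analytically on its jet.
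\end{theorem}

\begin{proof}
Injectivity follows from Proposition \ref{prop:finite}. Let $\vartheta_0$ be such a germ, with $m$-jet $\xi_0$. Fix a chart adapted at $x$ and put $j=n-k+1$. The map $\Phi(\xi,\tau)$ for chains of $2j$ segments is defined and analytic near $(\xi_0,0)$, whether or not $\xi$ is the jet of a solution. Let $E(\xi,\tau)\in M$ be its position component.

\emph{A family of candidates.} By Lemma \ref{lem:chains}(2), choose a regular chain $\tau^0\in\R^{jk}$ of $\vartheta_0$ very close to $0$. For $s\in[0,1]$, let $\tau(\xi,s)\in\R^{2jk}$ be the coordinates of the chain $s\tau^0$ followed by its reverse. They are computed from $\xi$ and $s$ by the maps $T$ and $\varphi_1$. So they are defined and analytic for all $\xi$ near $\xi_0$, they stay in the domain of $\Phi$, and $\tau(\xi,0)=0$.

The chain $\tau(\xi_0,1)$ ends at $x$, and it is regular. Indeed, once their coordinates are frozen, its last $j$ segments act on $M$ by maps that are $C^1$-close to the identity. Choose an $n$-dimensional subspace $W\subseteq\R^{2jk}$ on which $\partial_\tau E$ is invertible at this chain. By the implicit function theorem, for $\xi$ near $\xi_0$, the map
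\[
W\ni w\longmapsto\Phi\big(\xi,\tau(\xi,1)+w\big)
\]
parametrizes the graph of a bivector field $\vartheta_\xi$ of rank $k$ on a fixed neighbourhood of $x$. The value $\vartheta_\xi(y)$ is analytic in $(\xi,y)$, and $\vartheta_{\xi_0}=\vartheta_0$ near $x$.

\emph{Every nearby solution is a candidate.} Let $\vartheta$ be a bracket-generating germ of rank $k$ whose jet $\xi$ is near $\xi_0$. Its domain may be much smaller than that of $\vartheta_0$. For small $s$, however, $\tau(\xi,s)$ is a closed chain of $\vartheta$. Hence $E(\xi,\tau(\xi,s))=x$ for small $s$, and by analyticity for all $s\in[0,1]$.

Let $\Delta(s)$ be the determinant of $\partial_\tau E|_W$ at $(\xi,\tau(\xi,s))$. It is analytic, and $\Delta(1)\neq0$. Whenever $\Delta(s)\neq0$, the map $w\mapsto\Phi(\xi,\tau(\xi,s)+w)$ parametrizes the graph of an analytic germ at $x$. Each Taylor coefficient of this germ is an analytic function of $s$ divided by a power of $\Delta(s)$. For small $s>0$, the germ is $\vartheta$ by Corollary \ref{cor:Phi}. So the coefficients do not depend on $s$, and taking $s=1$ gives $\vartheta=\vartheta_\xi$.

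\emph{The equations.} For $\xi$ near $\xi_0$, the brackets of the fields $\vartheta_\xi(\alpha)$ span $T_xM$, as this condition is open. Hence, near $\xi_0$, the set of jets in the statement is given by
\[
j^m_x\vartheta_\xi=\xi,\qquad[\vartheta_\xi,\vartheta_\xi]_s=0.
\]
Expanding the second equation at $x$, we obtain a family of functions of $\xi$ that are holomorphic on one complex neighbourhood of $\xi_0$. Their common zero set is analytic.
\end{proof}

\subsection{Algebraicity on space forms}
A space of constant curvature $\kappa$ is covered by \emph{projective charts}, namely the affine, gnomonic or Klein charts. In such a chart, every geodesic is a straight line traversed with velocity $(1+\kappa|x|^2)u$ for a constant vector $u$.

\begin{theorem}\label{thm:algebraic}
Let $M$ be an open subset of a projective chart of a space form, with its Levi-Civita connection. The graph of a transitive geodesic triple of dimension $d$ is contained in an irreducible unirational algebraic variety of dimension $d$, whose degree is bounded in terms of $n$ alone. In particular, this holds for the graph of any symmetric Poisson structure, or geodesically invariant subbundle, over any of its orbits.
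\end{theorem}

\begin{proof}
By the description of the geodesics, $(N,D,(1+\kappa|x|^2)^2h)$ is a geodesic triple for $\Euc$. This change is birational of bounded degree, so we may assume that $\nabla=\Euc$.

By Proposition \ref{prop:analytic}, $D$ is bracket generating. Take $x\in N$, a linear chart adapted at $x$, and $j=d-k+1\leq n$. Then \eqref{eq:Phi} is a rational map of $\tau\in\R^{jk}$, of degree bounded in terms of $n$. It sends a neighbourhood of $0$ into $\cG$, and it has rank $d$ somewhere in that neighbourhood by Lemma \ref{lem:chains}(2).

The Zariski closure of its image is therefore irreducible, unirational and of dimension $d$, and its degree is bounded by B\'ezout's theorem. It contains an open subset of the connected analytic manifold $\cG$, so it contains $\cG$.
\end{proof}

\section{Riemannian foliations}

A regular foliation $\cF$ of a Riemannian manifold $(M,g)$ is \textbf{Riemannian} if its horizontal distribution $D:=(T\cF)^\perp$ is geodesically invariant for the Levi-Civita connection. The inverse of $g|_D$ is then a symmetric Poisson structure. Indeed, for $X=\vartheta(\alpha)$, the expression $(\nabla_X\vartheta)(\alpha,\alpha)$ is twice the value of $\alpha$ on the vertical part of $\nabla_XX$, which vanishes. The orbits of this structure are the \textbf{dual leaves} of $\cF$. We assume that the codimension $k$ is positive.

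Theorems \ref{thm:main} and \ref{thm:algebraic} have a purely local consequence.

\begin{corollary}
On an analytic Riemannian manifold, the dual leaves of a Riemannian foliation are analytic, and $D$ is analytic along them. On an open subset of a space form, the dual leaves and the restrictions of $D$ to them are locally algebraic.
\end{corollary}

\subsection{Non-negative curvature}
To control $D$ across the dual leaves, we use the following results of Wilking.

\begin{theorem}[{\cite[Thms.~1--3 and Cor.~10]{Wil}}]\label{thm:W}
Let $M$ be a connected complete Riemannian manifold of non-negative sectional curvature, with a Riemannian foliation $\cF$.
\begin{enumerate}
\item If the dual leaves are complete, a geodesic orthogonal to one dual leaf is orthogonal to all the dual leaves that it meets.
\item The dual leaves are complete if $M$ is closed, or if $\cF$ is given by the fibres of the Sharafutdinov retraction. If the curvature is positive, $M$ is the only dual leaf.
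\item Let $\Lambda$ be an $(n-1)$-dimensional space of normal Jacobi fields along a complete geodesic, with $g(J',\tilde J)=g(J,\tilde J')$ for all $J,\tilde J\in\Lambda$. Then $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is spanned by the fields in $\Lambda$ that vanish somewhere and $\Lambda_1$ consists of the parallel ones.
\end{enumerate}
\end{theorem}

The next lemma is implicit in \cite{Wil}. We include a proof.

\begin{lemma}\label{lem:parallel}
In the setting of Theorem \ref{thm:W}, let $v\in T_xM$ be orthogonal to the dual leaf $N$ through $x$. Then $\nabla_vX\in D_x$ for every $X\in\Gamma(D)$.
\end{lemma}

\begin{proof}
Let $u\in D_x$ be a unit vector and $\gamma$ its geodesic. Let $\Lambda$ be the space of variation fields of $\gamma$ through unit-speed geodesics that start orthogonally to the leaf of $\cF$ through $x$. It satisfies the hypothesis of Theorem \ref{thm:W}(3).

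All these geodesics are horizontal. So, for $J\in\Lambda$, the pair $(J(t),J'(t))$ is tangent to the submanifold $D\subseteq TM$ at $\dot\gamma(t)$. If $J(t_0)=0$, it follows that $J'(t_0)\in D$. Then $J$ is a variation through horizontal geodesics passing through $\gamma(t_0)$, all of which lie in $N$. Thus every field in $\Lambda_0$ is tangent to $N$.

For $J\in\Lambda$ and $J_1\in\Lambda_1$, we have $g(J,J_1)'=g(J',J_1)=g(J,J_1')=0$. Hence $\Lambda_0$ and $\Lambda_1$ are pointwise orthogonal.

As $v$ is orthogonal to $D_x$, it is tangent to the leaf, so $v=J(0)$ for some $J=J_0+J_1\in\Lambda_0\oplus\Lambda_1$. The vector $J_0(0)$ is orthogonal to both $v$ and $J_1(0)$, so it vanishes. Therefore $(J_1(0),J_1'(0))=(v,0)$ is tangent to $D$ at $u$. This means that $u$ extends, along a curve with velocity $v$, to a horizontal field with zero covariant derivative at $x$. As $u$ was arbitrary, the result follows.
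\end{proof}

\begin{theorem}\label{thm:riem}
Let $M$ be a connected complete analytic Riemannian manifold of non-negative sectional curvature. Let $\cF$ be a smooth Riemannian foliation of codimension $k$ whose dual leaves are complete, as is always the case if $M$ is closed or positively curved.
\begin{enumerate}
\item The foliation $\cF$ is analytic.
\item Among such foliations, $\cF$ is determined by the $(d-k+1)$-jet at one point of the graph of $D$ over a dual leaf, where $d$ is the dimension of that dual leaf.
\end{enumerate}
In particular, in positive curvature, two Riemannian foliations with $p$-dimensional leaves coincide if their tangent distributions have the same $(p+1)$-jet at one point.
\end{theorem}

\begin{proof}
Let $x\in M$ and let $N$ be its dual leaf. By Theorem \ref{thm:main}, $N$ and $D|_N$ are analytic. By Theorem \ref{thm:W}(1) and Lemma \ref{lem:parallel}, the subbundle $D$ is parallel along every geodesic orthogonal to $N$. So, for $v$ normal to $N$ at $y$,
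\begin{equation}\label{eq:parallel}
D_{\exp v}=P_v(D_y),
\end{equation}
where $P_v$ is the parallel transport along $t\mapsto\exp(tv)$.

The right-hand side of \eqref{eq:parallel} is analytic in $v$. The normal exponential map of $N$ is an analytic diffeomorphism from a neighbourhood of the zero vector at $x$ onto a neighbourhood of $x$ in $M$. Hence $D$ is analytic near $x$, and so is $\cF$ by the theorem of Frobenius.

If two such foliations have the same jet in the sense of (2), Theorem \ref{thm:main} shows that they share the dual leaf $N$ and the bundle $D|_N$. By \eqref{eq:parallel}, they agree on an open subset of $M$, and by (1) they agree everywhere. In positive curvature $d=n$, so $d-k+1=p+1$.
\end{proof}

\subsection{The Sharafutdinov retraction}
Let $M$ be connected, complete and non-compact, of non-negative sectional curvature, with a soul $\Sigma$. The Sharafutdinov retraction $\pi:M\to\Sigma$ is a Riemannian submersion, and it sends $\exp v$ to the base point of $v$ for every $v$ normal to $\Sigma$ \cite{Per}. It is smooth by \cite{CS,Wil}.

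\begin{corollary}\label{cor:soul}
If $M$ and its metric are analytic, then $\pi$ is analytic.
\end{corollary}

\begin{proof}
We may assume that $\Sigma$ is not a point. The soul is totally geodesic, hence analytic, so $\pi$ is analytic near $\Sigma$. The fibres of $\pi$ form an analytic foliation by Theorems \ref{thm:W}(2) and \ref{thm:riem}. Each fibre is connected and meets $\Sigma$. Covering a path in a fibre by analytic foliation charts, in each of which $\pi$ depends only on the transverse coordinates, we see that $\pi$ is analytic at every point.
\end{proof}

\section{Examples}

\subsection{Bracket-generating structures}
These exist on flat space with every possible nilpotent model.

\begin{example}[Carnot groups]
Let $\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_r$ be a graded nilpotent Lie algebra generated by $\mathfrak n_1$. On its Lie group, consider the left-invariant connection \cite{Sch}
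\[
\nabla_XY:=\tfrac{j}{i+j}[X,Y]\qquad(X\in\mathfrak n_i,\ Y\in\mathfrak n_j).
\]
It is torsion-free. It is also flat, because $\nabla_X=\delta^{-1}\circ\mathrm{ad}_X\circ\delta$ for the grading operator $\delta$. The symmetric bracket $\nabla_XY+\nabla_YX$ vanishes on $\mathfrak n_1$. So every non-degenerate $\vartheta\in\Sym^2\mathfrak n_1$ is a bracket-generating symmetric Poisson structure, and $\nabla=\Euc$ in affine coordinates.
\end{example}

\begin{example}[Jacobi-Jordan algebras]
By \cite[Sec.~8]{MR}, a Jacobi-Jordan algebra $V$ gives a linear symmetric Poisson structure on $V^*$. Its orbits are those of the group generated by the exponentials of the transposed multiplication operators. Each orbit of positive dimension thus carries a regular bracket-generating (pseudo-)sub-Riemannian structure, in which any two points are joined by a polygon of horizontal straight segments.
\end{example}

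\subsection{Limits of the results}

\begin{example}
The Grushin structure $\partial_x\otimes\partial_x+x^2\,\partial_y\otimes\partial_y$ has a single orbit and non-constant rank. By Theorem \ref{thm:orbits}, it is not symmetric Poisson for any connection.
\end{example}

\begin{example}
On $(\R^2,\Euc)$, the Killing tensors $dx^2+dy^2$ and $dx^2+dy^2+(x\,dy-y\,dx)^2$ have the same $1$-jet at the origin. So the order in Theorem \ref{thm:main} is optimal for $d=k=2$. The structures $f(y)\,\partial_x\otimes\partial_x$ show that there is no analyticity across the orbits.
\end{example}

\begin{example}
Deform a totally geodesic hyperplane of hyperbolic space by a small, non-zero, compactly supported bump. The parallel hypersurfaces form a Riemannian foliation of the whole space, and it is not analytic. So the curvature assumption in Theorem \ref{thm:riem} cannot be dropped.
\end{example}

\end{document}
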